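# Memory versus Samples in Parity Learning

Claude

*Autonomous unpublished manuscript*

**Abstract—** We determine, up to a constant factor, the memory needed to learn an $n$-bit parity from any given number of random examples. With $T=2^{n-\Delta}$ examples, the optimal memory is $\Theta(n+\Delta^2)$ bits. The best earlier lower bound was $\Omega(n+\Delta^3/n)$. Our bound applies to every one-pass learner, with no restriction on how it computes or what it stores. The proof introduces the notion of a *stable* state, one that has recently forgotten almost nothing about the more distant past. Any learner can be made to pause in unstable states at small cost, and it then cannot use the same memory at two different time scales. For learners that store linear equations, we also find the leading constant: the optimal memory is $(\frac14+o(1))\Delta^2$ whenever $\Delta/\sqrt n\to\infty$.

## I. Introduction

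In parity learning, a secret $x\in\mathbb F_2^n$ must be recovered from a stream of random linear equations. Gaussian elimination needs only $n+O(1)$ equations, but it uses about $n^2/4$ bits of memory. Testing the candidates one at a time needs only $O(n)$ bits, but it uses on the order of $2^n$ equations. Steinhardt, Valiant and Wager [1] conjectured that no method is good in both respects. Raz [2] proved this: for any $c<1/20$, a learner with $cn^2$ bits needs $2^{\Omega(n)}$ examples. The result was later extended to many other learning problems [3]–[5].

However, these theorems do not say how much a given amount of memory saves over exhaustive search. Write the number of examples as $T=2^{n-\Delta}$, so that $\Delta$ measures the saving. Farhat and Didehvar [6] recently showed that $O(n+\Delta^2)$ bits suffice and that $\Omega(n+\Delta^3/n)$ bits are necessary, and they left the gap open. At $\Delta=n^{2/3}$, for instance, the optimal memory was only known to lie between $n$ and $n^{4/3}$.

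The gap has a definite source. A lower bound proof must show that the learner's state does not favor any candidate by a large factor. Some candidates will be favored by luck, and these must be set aside. In an exponentially long stream, the small losses from doing so accumulate. They are controlled in [6] by examining the learner at about $n/\Delta$ time scales, and each scale is allowed the benefit of the whole memory. This costs the factor $n/\Delta$.

Can a learner really use the same memory at many time scales? We show that it cannot.

### A. Our contribution and its implications

We prove that a learner with at most $\Delta^2/60-8n$ bits almost never finds the secret. The proof rests on the following notion, which is made precise in Section IV.

**Definition 1 (Stable state, informal).** Consider an old checkpoint and a much more recent one. The current state is *stable* if it says almost exactly the same about the old checkpoint as the state at the recent checkpoint did.

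We modify the learner so that **it ignores the next example whenever its state is unstable**. An old checkpoint holds only a bounded amount of information, and each bit of it can be forgotten only once. The modified learner is therefore seldom idle. When it is stable, the candidates favored by luck at a slow time scale hardly change, so they can be set aside once for a long stretch of time. All time scales can then be charged to a single memory budget.

#### 1) Example

Table I shows why forgetting matters. A learner collects $j$ equations in a block of $m$ coordinates. It guesses one solution of these equations, erases the equations, and reuses the space for a second block. The last column compares the probability of the state under a favored secret with its probability under purely random labels.

| Step | Contents of the state | Approximate bits | Favored secrets | Likelihood ratio |
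|---|---|---|---|---|
| 1 | $j$ equations on block 1 | $j(m-j)$ | $2^{n-j}$ | $2^j$ |
| 2 | one solution for block 1 | $m$ | $2^{n-m}$ | $2^j$ |
| 3 | that solution and $j$ equations on block 2 | $m+j(m-j)$ | $2^{n-m-j}$ | $2^{2j}$ |

*Table I. A learner that reuses its memory.*

The ratio has been squared with little extra memory. But the guess in step 2 is usually wrong, and the equations needed for another guess are gone. The learner profits only if it can repeat step 2 often, and each repetition forgets old information. Our proof bounds how often this can happen.

#### 2) Implications of our result

- The optimal memory is $\Theta(n+\Delta^2)$ for all $3n+6\le T\le 2^n$ (Corollary 1). In particular, with $Cn$ bits for a fixed $C\ge2$, the optimal number of examples is $2^{n-\Theta(\sqrt n)}$.
- For $T=2^{\kappa n}$, the coefficient of $n^2$ in our lower bound is $(1-\kappa)^2/60$. The coefficient in [6] is of order $(1-\kappa)^3$ as $\kappa\to1$, although it is better than ours for small $\kappa$.
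- For learners whose states are systems of linear equations, the leading constant is exactly $1/4$ (Theorem 3). We do not determine the constant for general learners.

The closest earlier work is [6]. From it we take the comparison with random labels, the capped likelihood arrays, the nested time grids and the block algorithm of Section III. The use of truncation and high moments goes back to [3], [4]. Summing the information that a state carries about earlier states is in the spirit of [7]. The waiting rule, and the way it makes the time scales share one budget, are new. Section V uses the polynomial method in the manner of [9], [10].

## II. The setup

Logarithms are to base 2.

*Examples.* The secret $X$ is uniform in $\mathbb F_2^n$. An example is a pair $\omega=(a,b)$, where $a$ is uniform in $\mathbb F_2^n$ and $b=a\cdot X$. The vectors $a$ are independent of each other and of $X$.

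*Memory.* The learner reads $T$ examples in order. It has one initial state and at most $2^S$ possible states after each example. The next state is an arbitrary function of the current state, the example and the index of the example. We say that the learner uses $S$ bits.

*Output.* The final state determines a guess for $X$. The learner may also read a random tape at no cost. Some fixed tape does at least as well as the average, so our lower bounds need only treat deterministic learners.

Let $\Delta:=n-\log T$, where $1\le T\le2^n$. Let $S^*(n,T)$ be the least $S$ for which some learner guesses correctly with probability at least $2/3$. Such a learner needs at least $\frac23 2^n$ final states, so

$$S^*(n,T)\ge n-1. \tag{1}$$

## III. Upper bound – Store what is seen

The upper bound is essentially that of [6]. We include it with its leading constant, which is needed in Section V.

Let $m:=\min\{n,\lceil\Delta+\log(18n)\rceil\}$. Cover the coordinates by $\lceil n/m\rceil$ blocks of size $m$, and solve the blocks one after another. While working on a block, discard every example whose vector $a$ is nonzero outside the block.

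The retained equations are kept in reduced row echelon form. In the language of [8], a coordinate is *seen* if it is a pivot. The number of seen coordinates equals the rank. Each seen coordinate has a unique *witness* equation, which otherwise involves only unseen coordinates [8, Corollaries 1 and 2]. If $j$ coordinates are seen, the witnesses have at most $j(m-j)\le m^2/4$ free coefficients. The learner also stores the seen set, the labels, the block number and the coordinates already solved. This takes $n+2m+O(\log n)$ more bits.

The expected number of retained examples needed to reach rank $m$ is
$$\sum_{j=0}^{m-1}\frac1{1-2^{j-m}}<m+2.$$
Each example is retained with probability $2^{m-n}$. The expected total number of examples is therefore at most $\lceil n/m\rceil(m+2)2^{n-m}$. If $m<n$, this is at most $6n2^{n-m}\le T/3$. If $m=n$, it is $n+2$. Markov's inequality gives the following result.

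**Theorem 1.** *If $3n+6\le T\le2^n$, then $S^*(n,T)\le\frac14\big(\Delta+\log(36n)\big)^2+O(n)$.*

## IV. Lower bound – Wait when forgetting

Fix a deterministic learner with

$$S\le\Delta^2/60-8n. \tag{2}$$

Since $S\ge0$ and $\Delta\le n$, we have $n\ge\Delta\ge480$. We use the following parameters:

$$k:=\lfloor\Delta/30\rfloor,\qquad K:=2^k,\qquad r:=15k,\qquad \theta:=1-1/r,$$
$$\eta:=\frac1{8K},\qquad B:=K^5,\qquad H:=\lceil\log_B(2T+1)\rceil,\qquad S_1:=S+n.$$

They satisfy

$$2K\eta^\theta\le\tfrac12\qquad\text{and}\qquad H+4+\frac{S_1+2k}{r}\le k. \tag{3}$$

The first inequality holds because $\eta^\theta=\eta\,2^{(k+3)/r}\le2\eta$. For the second, $2T+1\le2^n$ gives $H\le n/(5k)+1$. Hence
$$r(H+4)+S_1+2k\le S+4n+77k\le\Delta^2/60-\Delta\le15k^2=rk.$$

For $0\le h\le H$ and an integer $t$, define the scale $\tau_h$ and the checkpoint $s_h(t)$ by

$$\tau_h:=B^{H-h},\qquad s_h(t):=\tau_h\big(\lfloor t/\tau_h\rfloor-1\big).$$

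Then $\tau_h\le t-s_h(t)<2\tau_h$, so
$$s_0(t)<s_1(t)<\dots<s_H(t)=t-1.$$
Also, $s_0(t)<0$ for $t\le2T$. Since $\tau_{h+2}$ divides $\tau_{h+1}$ and $\tau_h$, the value of $s_{h+2}(t)$ determines both $s_{h+1}(t)$ and $s_h(t)$.

### A. The formal description of the waiting learner

The waiting learner is offered $2T$ examples $\omega_1,\dots,\omega_{2T}$. Its state $Z_t$ at time $t$ is a pair $(v,i)$, where $i$ counts the examples it has read and $v$ is the state of the original learner after reading them. There are at most $(T+1)2^S\le2^{S_1}$ states at each time. States at different times are regarded as distinct. At all times $t\le0$, the learner is in its initial state.

We study this learner under the *reference law*, in which each $\omega_t$ is uniform in $\mathbb F_2^n\times\mathbb F_2$. The symbols $\mathbb P$, $\mathbb E$ and the mutual information $I$ refer to this law, under which $(Z_t)$ is a Markov chain. We write $\Pr$ for the true law. For a state $z$ at time $t$, let $\rho(z):=\mathbb P(Z_t=z)$. States with $\rho(z)=0$ are unreachable under both laws, and we ignore them.

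For $s\le t$, define the random variable
$$\pi_z^s:=\frac{\mathbb P(Z_t=z\mid Z_s)}{\rho(z)}.$$
It is the density of the conditional law of $Z_s$ given $Z_t=z$, relative to the law of $Z_s$. For $s\le s'\le t$,

$$\mathbb E\,\pi_z^s=1,\qquad \pi_z^s\le1/\rho(z),\qquad \mathbb E[\pi_z^{s'}\mid Z_s]=\pi_z^s. \tag{4}$$

For two states $y,z$ at times no earlier than $s$, let $\delta_s(y,z):=\mathbb E|\pi_y^s-\pi_z^s|$. This is the $\ell_1$ distance between the two conditional laws of $Z_s$.

**Definition 2 (Stable and ready states).** Let $z$ be a state at time $t\ge1$, and let $0\le h\le H-2$. Put $s=s_{h+1}(t)$ and $s'=s_{h+2}(t)$. The state $z$ is *stable at scale $h$* if
$$\mathbb P\big(\delta_s(Z_{s'},z)>\eta\ \big|\ Z_t=z\big)\le\eta.$$
It is *ready* if it is stable at all these scales and $\rho(z)\ge2^{-S_1-2k}$. The state at time $0$ is also ready.

*The waiting rule.* If $Z_t=(v,i)$ is ready and $i<T$, the learner reads $\omega_{t+1}$ and moves as the original learner would. Otherwise it keeps the pair $(v,i)$.

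Readiness at time $t$ depends only on the law of the chain up to time $t$. The rule therefore defines the waiting learner by induction on $t$. We say that it *finishes* if it has read $T$ examples by time $2T$.

**Lemma 1.** *Under the reference law, the waiting learner fails to finish with probability at most $(4096HS_1+2)/K^2$.*

*Proof.* Fix $h\le H-2$ and $t$, and let $s,s'$ be as in Definition 2. By the Markov property, the expected relative entropy between the law of $Z_s$ given $Z_{s'}$ and the law of $Z_s$ given $Z_t$ equals
$$I(Z_s;Z_{s'}\mid Z_t)=I(Z_s;Z_{s'})-I(Z_s;Z_t).$$
Two uses of Markov's inequality, followed by Pinsker's inequality, give

$$\mathbb P(Z_t\text{ is unstable at scale }h)\le\frac{\mathbb E\,\delta_s(Z_{s'},Z_t)^2}{\eta^3}\le\frac2{\eta^3}\big(I(Z_s;Z_{s'})-I(Z_s;Z_t)\big). \tag{5}$$

We sum this over $1\le t\le2T$, grouping the terms by $s$. Terms with $s\le0$ vanish, and there are at most $2T/\tau_{h+1}$ positive values of $s$.

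For fixed $s$, let $J(j):=I(Z_s;Z_{\min(j,2T)})$ for $j\ge s$. By data processing, $J$ is nonincreasing, and its values lie in $[0,S_1]$. The information difference in (5) is at most $J(s')-J(s'+2\tau_{h+2})$. Each $s'$ is a multiple of $\tau_{h+2}$ and arises from at most $\tau_{h+2}$ values of $t$. These differences therefore telescope to at most $2\tau_{h+2}S_1$.

The expected number of times at which the state is unstable at scale $h$ is thus at most
$$\frac2{\eta^3}\cdot\frac{2T}{\tau_{h+1}}\cdot2\tau_{h+2}S_1=\frac{4096\,TS_1}{K^2}.$$
At each time, the states with $\rho(z)<2^{-S_1-2k}$ have total probability at most $K^{-2}$. Hence the expected number of times in $[0,2T)$ at which the state is not ready is at most $T(4096HS_1+2)/K^2$. A run that does not finish has more than $T$ such times, and Markov's inequality completes the proof. ∎

### B. Setting aside the lucky candidates

For $\omega=(a,b)$, let $\chi_\omega(x):=(-1)^{b+a\cdot x}$. Given $X=x$, the true law of an example has density $1+\chi_\omega(x)$ relative to the reference law.

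We will assign a set $D(z)\subseteq\mathbb F_2^n$ to each state $z$ at a positive time. A true run is *deleted* at the first time $t$ at which $X\in D(Z_t)$. Deletion is only bookkeeping and does not affect the learner.

Put $q_z(x):=1$ at times $t\le0$. For a state $z$ at time $t\ge1$, put

$$p_z(x):=\mathbb E\big[q_{Z_{t-1}}(x)(1+\chi_{\omega_t}(x))\ \big|\ Z_t=z\big],\qquad q_z(x):=p_z(x)\,\mathbf 1\{x\notin D(z)\}. \tag{6}$$

By induction, $\rho(z)p_z(x)$ is the true probability, given $X=x$, of reaching $z$ with no earlier deletion. Likewise, $\rho(z)q_z(x)$ is the probability of reaching $z$ with no deletion up to and including time $t$.

For $s<s'<t$, define

$$G_s(z,x):=\mathbb E\big[q_{Z_s}(x)\,(\pi_z^s)^\theta\big],\qquad E_{s,s'}(z):=\{x:\ G_{s'}(z,x)>2G_s(z,x)+2\}.$$

With the exponent $1$ in place of $\theta$, the quantity $G_s$ would be the likelihood of $x$ that $z$ inherits from time $s$. The exponent $\theta$ discounts this likelihood according to how much $z$ remembers about time $s$. The set $E_{s,s'}(z)$ contains the candidates whose likelihood grew between $s$ and $s'$ by more than the remembered information accounts for.

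*The deletion rule.* For a state $z$ at time $t$, the set $D(z)$ is the union of:

1. the set $E_{s_{H-1}(t),\,s_H(t)}(z)$;
2. for each $0\le h\le H-2$ such that $\tau_{h+2}$ divides $t$, the set $E_{s_h(t'),\,s_{h+1}(t')}(z)$, where $t'=t+\tau_{h+2}$.

In item 2 we have $s_{h+2}(t')=t$. The rule therefore uses only arrays from times before $t$, and the definitions are not circular.

**Lemma 2.** *For all $z$ and $x$, we have $q_z(x)\le2K$, and $p_z(x)\le2K$ at positive times. If $z$ is ready, then $q_z(x)\le K$.*

*Proof.* We use induction on time. The claims are clear for $t\le0$. Let $z$ be a state at time $t\ge1$, and condition further on $Z_{t-1}=v$ in (6).

- If $v$ reads the example, then $q_v(x)\le K$ and $1+\chi_{\omega_t}(x)\le2$.
- If $v$ does not read it, then $q_v(x)\le2K$ and $1+\chi_{\omega_t}(x)$ has conditional mean $1$.

Hence $q_z(x)\le p_z(x)\le2K$.

Now suppose that $z$ is ready and $x\notin D(z)$. Write $s_h=s_h(t)$ and $g_h=G_{s_h}(z,x)$. Since $s_0<0$, we have $g_0=1$. Item 1 of the deletion rule gives $g_H\le2g_{H-1}+2$. We claim that, for each $0\le h\le H-2$,

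$$g_{h+1}\le2g_h+4\qquad\text{or}\qquad g_{h+2}\le1. \tag{7}$$

Suppose the first alternative fails. Then $s_{h+2}\ge1$, since otherwise $g_h=g_{h+1}=1$. Call a state $y$ at time $s_{h+2}$ *close* if $\delta_{s_{h+1}}(y,z)\le\eta$.

Let $y$ be close. By (4), conditional expectation gives $\delta_{s_h}(y,z)\le\eta$ as well. We have $|\alpha^\theta-\beta^\theta|\le|\alpha-\beta|^\theta$ for $\alpha,\beta\ge0$. Jensen's inequality and (3) therefore give
$$|G_s(y,x)-G_s(z,x)|\le2K\eta^\theta\le\tfrac12\qquad\text{for }s\in\{s_h,s_{h+1}\}.$$
It follows that
$$G_{s_{h+1}}(y,x)>2g_h+\tfrac72\ge2G_{s_h}(y,x)+\tfrac52.$$
Thus $x\in E_{s_h,s_{h+1}}(y)$. The checkpoint $s_{h+2}$ determines $s_h$ and $s_{h+1}$, so this is exactly the set that item 2 deletes at $y$ for scale $h$. Hence $q_y(x)=0$ for every close $y$.

Let $F$ be the event that $Z_{s_{h+2}}$ is not close. Jensen's inequality and the stability of $z$ now give
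$$g_{h+2}\le2K\,\mathbb E\big[(\mathbf 1_F\,\pi_z^{s_{h+2}})^\theta\big]\le2K\,\mathbb P(F\mid Z_t=z)^\theta\le2K\eta^\theta\le1.$$
This proves (7).

If the first alternative in (7) ever fails, let $h$ be the last index at which it fails and put $j=h+2$. Otherwise put $j=0$. In both cases $g_j\le1$, and $g_{i+1}+4\le2(g_i+4)$ for $j\le i<H$. Therefore $g_H\le5\cdot2^H$.

Finally, (4) gives $\pi_z^{t-1}\le\rho(z)^{-1/r}(\pi_z^{t-1})^\theta$. Since $s_H=t-1$ and $z$ is ready, (6) and (3) give
$$q_z(x)\le2\,\mathbb E\big[q_{Z_{t-1}}(x)\pi_z^{t-1}\big]\le2\rho(z)^{-1/r}g_H\le10\cdot2^{H+(S_1+2k)/r}\le K.\qquad∎$$

Note that the factor $\rho(z)^{-1/r}$, which carries the memory size, appears only once. Each time scale contributes just a factor of two. It remains to show that few candidates are deleted.

**Lemma 3.** *For every state $z$ at time $t$ and all $s<s'<t$,*
$$|E_{s,s'}(z)|\le5\cdot2^rK^2(s'-s).$$

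*Proof.* Write $E=E_{s,s'}(z)$ and assume that it is nonempty. Define
$$f(x):=\frac{\mathbf 1\{x\in E\}}{G_s(z,x)+1}.$$
Then $0\le f\le1$. Lemma 2 and Jensen's inequality give $G_s\le2K$, so $\sum_xf(x)\ge|E|/(3K)$. For $s\le j\le s'$, put
$$Y_j:=\sum_xf(x)\big(q_{Z_j}(x)+1\big),\qquad \Phi_j:=\mathbb E\big[Y_j(\pi_z^j)^\theta\big].$$
Since $\mathbb E(\pi_z^s)^\theta\le1$, the definitions of $f$ and $E$ give

$$\Phi_s\le|E|,\qquad \Phi_{s'}>2|E|. \tag{8}$$

We now bound the growth in one step. Steps with $j<0$ leave $\Phi_j$ unchanged. For $j\ge0$, let
$$W:=\sum_xf(x)\,q_{Z_j}(x)\,\chi_{\omega_{j+1}}(x).$$
The variable $\pi_z^{j+1}$ is a function of $Z_{j+1}$, so (6) gives

$$\Phi_{j+1}\le\mathbb E\big[(Y_j+W)(\pi_z^{j+1})^\theta\big]. \tag{9}$$

Condition on $Z_j$. Then $Y_j$ is a constant, $|W|\le Y_j$, and $W$ has mean zero. If $Z_j$ does not read the example, then $\pi_z^{j+1}=\pi_z^j$, and the conditional expectation in (9) equals $Y_j(\pi_z^j)^\theta$.

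If $Z_j$ reads the example, then it is ready, so $q_{Z_j}\le K$. The functions $\omega\mapsto\chi_\omega(x)$ are orthonormal under the reference law. Hence
$$\mathbb E[W^2\mid Z_j]=\sum_xf(x)^2q_{Z_j}(x)^2\le KY_j.$$
For $|y|\le1$, the binomial theorem gives $(1+y)^r\le1+ry+2^ry^2$. Together with $Y_j\ge|E|/(3K)$, this yields
$$\mathbb E\big[(1+W/Y_j)^r\mid Z_j\big]\le1+\frac{2^rK}{Y_j}\le1+\frac{3\cdot2^rK^2}{|E|}=:1+\varepsilon.$$
Apply Hölder's inequality with exponents $r$ and $1/\theta$, and then use (4). The conditional expectation in (9) is at most
$$Y_j(1+\varepsilon)^{1/r}\,\mathbb E[\pi_z^{j+1}\mid Z_j]^\theta\le(1+\varepsilon)\,Y_j(\pi_z^j)^\theta.$$

Thus $\Phi_{j+1}\le(1+\varepsilon)\Phi_j$ at every step. By (8), we get $\varepsilon(s'-s)>\ln2$. The lemma follows because $3/\ln2<5$. ∎

### C. Connecting the memory and the success probability

The decision to read an example is made before that example is drawn. Given $X$, the examples that the waiting learner reads are therefore independent and have the original law. If it does not finish, we may complete the run with fresh examples. Hence the success probability of the original learner is at most the total true probability of three events.

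*The run is deleted.* By Lemma 3, a set deleted for scale $h$ has size at most $10\cdot2^rK^2\tau_h$. For $h\le H-2$, such a set is deleted at no more than $2T/\tau_{h+2}$ times. For $h=H-1$, it is deleted at $2T$ times and $\tau_h=B$. Since $p_z\le2K$, the probability of deletion is at most
$$\frac{2K}{2^n}\cdot H\cdot2T\cdot10\cdot2^rK^2B^2=40H\,2^{28k-\Delta}\le\frac{40H}{K^2}.$$

*The run is not deleted and does not finish.* This event is determined by the state at time $2T$ and the absence of deletion. By Lemmas 1 and 2, its probability is at most
$$2K\cdot\frac{4096HS_1+2}{K^2}.$$

*The run is not deleted, finishes, and guesses correctly.* Each final state names one candidate. By Lemma 2, this event has probability at most $2K/2^n\le2/K$.

We have $H\le n$ and $S_1\le n^2/60$, so the three bounds add up to at most $200n^3/K$. Since $K\ge2^{\Delta/30-1}$, we obtain the main theorem.

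**Theorem 2.** *A learner that reads $T=2^{n-\Delta}$ examples and uses at most $\Delta^2/60-8n$ bits finds the secret with probability at most $400n^3\,2^{-\Delta/30}$.*

The hypothesis forces $\Delta\ge\sqrt{480n}$, so this probability tends to zero. For large $n$, it follows that $S^*(n,T)>\Delta^2/60-8n$. Combining this with (1) and Theorem 1 gives the tradeoff.

**Corollary 1.** *Uniformly over $3n+6\le T\le2^n$,*
$$S^*(n,T)=\Theta\big(n+(n-\log T)^2\big).$$

## V. Affine learners – The exact constant

The following model is due to Raz [2]. It includes the learner of Section III.

**Definition 3 (Affine learner).** A learner is *affine* if each state $v$ is labeled by an affine subspace $w(v)\subseteq\mathbb F_2^n$, subject to two conditions. The initial label is $\mathbb F_2^n$. If the example $(a,b)$ leads from $v$ to $v'$, then
$$w(v)\cap\{x:a\cdot x=b\}\subseteq w(v').$$
The learner *succeeds* if its final label is a single point.

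Let $V(v)$ be the space of linear forms that are constant on $w(v)$. Along a true run, the label always contains $X$, and so $V(v')\subseteq V(v)+\langle a\rangle$.

**Theorem 3.** *If $\Delta\ge2$, an affine learner that succeeds with probability greater than $1/2$ has*
$$S>\frac{\Delta^2}4-\frac\Delta2\log\Delta-n-1.$$

*Proof.* Let $\ell:=\lfloor\Delta/2\rfloor$ and $d:=\lfloor2^{\Delta-\ell}\rfloor$. If the stated inequality fails, then
$$S+n\le\ell(\Delta-\ell-\log\ell).$$
Identify the space of linear forms with the additive group of the field $\mathbb F=\mathbb F_{2^n}$. For an $\mathbb F_2$-subspace $V\subseteq\mathbb F$ of dimension $j\le\ell$, define
$$A(V):=\Big\{c\in\mathbb F^\ell:\ y^{2^\ell}+\sum_{i=0}^{\ell-1}c_iy^{2^i}=0\text{ for all }y\in V\Big\}.$$
The displayed polynomial is additive in $y$, so it is enough to impose the equations on a basis of $V$. If $y_1,\dots,y_j$ are independent over $\mathbb F_2$, then the matrix $(y_h^{2^i})_{1\le h\le j,\ 0\le i<j}$ is nonsingular [11, Lemma 3.51]. Thus $A(V)$ is an affine subspace of $\mathbb F^\ell$ of dimension $\ell-j$.

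Distinct subspaces $V$ give distinct sets $A(V)$. Indeed, suppose that $y\notin V$. If $j<\ell$, then $A(V+\langle y\rangle)$ has smaller dimension than $A(V)$. If $j=\ell$, then the polynomial already has its $2^\ell$ roots in $V$. In both cases some point of $A(V)$ violates the equation for $y$.

At most $T2^S\le2^{n+S}$ states have $\dim V(v)=\ell$, and each gives a single point $A(V(v))$. The number of monomials of degree at most $d$ in $\ell$ variables is
$$\binom{d+\ell}{\ell}>\Big(\frac{2^{\Delta-\ell}}{\ell}\Big)^\ell\ge2^{n+S}.$$
Hence some nonzero polynomial $P$ of degree at most $d$ vanishes at all these points.

Call $V$ *good* if $\dim V\le\ell$ and the restriction of $P$ to $A(V)$ is a nonzero polynomial. The zero space is good, and every subspace of a good space is good. By the choice of $P$, a good space of the form $V(v)$ has dimension less than $\ell$.

Let $V$ be good, with dimension $j<\ell$. Its superspaces of dimension $j+1$ give distinct hyperplanes of $A(V)$. The restriction of $P$ vanishes identically on at most $d$ of these hyperplanes, since each one contributes a distinct linear factor. Each such superspace equals $V+\langle a\rangle$ for $2^j$ values of $a$. The space $V+\langle a\rangle$ therefore fails to be good with probability at most
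$$d\,2^{\ell-1-n}\le\frac1{2T}.$$

By a union bound over the $T$ steps, with probability at least $1/2$ every space $V(v)$ on the run is good. The final label is then not a point. ∎

Theorems 1 and 3 together give the leading constant.

**Corollary 2.** *If $T\ge3n+6$ and $\Delta/\sqrt n\to\infty$, the least memory of an affine learner with success probability at least $2/3$ is $(\frac14+o(1))\Delta^2$.*

## VI. Conclusions and Extensions

Theorems 1 and 2 show that solving small blocks of coordinates by elimination is optimal, up to a constant factor in memory, at every sample size from $3n+6$ to $2^n$.

Theorem 2 also holds when the labels are flipped by independent noise, because a learner with clean labels can add the noise itself. Its proof uses the parity structure only through the orthonormality in Lemma 3. It therefore holds as well for any class of $2^n$ pairwise uncorrelated $\pm1$-valued concepts on a finite domain.

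The leading constant for general learners remains open. We expect it to be $1/4$ throughout the range $\Delta/\sqrt n\to\infty$, as it is for affine learners.

## References

[1] J. Steinhardt, G. Valiant and S. Wager, "Memory, communication, and statistical queries," in *Proc. COLT*, 2016.

[2] R. Raz, "Fast learning requires good memory: A time-space lower bound for parity learning," in *Proc. FOCS*, 2016.

[3] R. Raz, "A time-space lower bound for a large class of learning problems," in *Proc. FOCS*, 2017.

[4] S. Garg, R. Raz and A. Tal, "Extractor-based time-space lower bounds for learning," in *Proc. STOC*, 2018.

[5] P. Beame, S. Oveis Gharan and X. Yang, "Time-space tradeoffs for learning finite functions from random evaluations, with applications to polynomials," in *Proc. COLT*, 2018.

[6] S. Farhat and F. Didehvar, "Memory and sample complexity of learning parities and Boolean polynomials," arXiv:2612.42478.

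[7] M. Braverman, S. Garg and D. P. Woodruff, "The coin problem with applications to data streams," in *Proc. FOCS*, 2020.

[8] J. K. Sundararajan, D. Shah and M. Médard, "ARQ for network coding," in *Proc. ISIT*, 2008, arXiv:0802.1754.

[9] Z. Dvir, "On the size of Kakeya sets in finite fields," *J. Amer. Math. Soc.*, vol. 22, 2009.

[10] P. Balister, B. Bollobás, J. Lee and B. Narayanan, "Line percolation," *Random Structures & Algorithms*, vol. 52, 2018.

[11] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed. Cambridge University Press, 1997.
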